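# A short proof of Buza's theorem on smooth invariant foliations at a stable equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buza proved that near a stable fixed point of a $C^r$ map or semiflow on a Banach space there is a unique smooth invariant foliation tangent to a given nonresonant invariant subspace. We give a short proof. Existence, in all regularity classes at once, comes from applying the implicit function theorem to one polynomial equation on a sequence space. Uniqueness and the passage to semiflows come from comparing two orbits. The proof also shows that the reduced flow is analytic, and that the foliation exists without any continuity in time.

## 1. The theorem

Let $X=X_0\oplus X_1$ be a splitting of a Banach space into closed subspaces, with projection $P:X\to X_0$. Either $X$ is real and $r\in\{2,3,\dots,\infty\}$, or $X$ is complex and $r=\omega$. The class $C^r_b$ consists of the maps with bounded continuous derivatives of all finite orders $\le r$, and $C^\omega_b$ of the bounded holomorphic maps. We write $\sigma$ and $\rho$ for spectrum and spectral radius, after complexification if necessary. Products of sets are taken elementwise. Juxtaposition of maps means composition.

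Let $f$ be $C^r_b$ near $0\in X$, with $f(0)=0$ and $A=Df(0)$. Assume:

* **(H1)** $\rho(A)<1$, $AX_1\subset X_1$, and $A_0=PA|_{X_0}$ is invertible. Thus $PA=A_0P$. Put $A_1=A|_{X_1}$.
* **(H2)** $\rho(A_0^{-1})\rho(A)^{\ell+1}<1$ for an integer $1\le \ell<r$.
* **(H3)** $\sigma(A_0)^{n-j}\sigma(A_1)^j\cap\sigma(A_0)=\emptyset$ for $2\le n\le\ell$ and $1\le j\le n$.

For $m\ge2$ we also consider the optional condition

* **(I$_m$)** $\sigma(A_0)^n\cap\sigma(A_0)=\emptyset$ for $m\le n\le \ell$.

A *$C^k_b$ factor* of $f$ is a pair $(\pi,g)$ of $C^k_b$ maps with $\pi f=g\pi$, where $\pi:U\to X_0$ is defined on an open neighbourhood of $0$ with $f(U)\subset U$, and
$$\pi(0)=0,\qquad \ker D\pi(0)=X_1,\qquad K_\pi:=D\pi(0)|_{X_0}\ \text{is invertible}.\tag{1}$$
Near $0$, the fibres of $\pi$ form an invariant foliation tangent to $X_1$. A *basin* is a neighbourhood $W$ of $0$, not necessarily open, such that $f(W)\subset W$ and $f^nx\to0$ for all $x\in W$.

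**Theorem A (maps).** *Assume (H1)–(H3).*

1. *There is a $C^r_b$ factor $(\pi,g)$ with $D\pi(0)=P$ and $g$ a polynomial of degree at most $\ell$. Under (I$_m$) the degree can be taken to be at most $m-1$.*
2. *Let $(\pi,g)$ and $(\tilde\pi,\tilde g)$ be $C^k_b$ factors, where $\ell+1\le k\le r$ (and $k=\omega$ if $r=\omega$). Let $W$ be any basin in the domains of $\pi$ and $\tilde\pi$ such that $g$ is injective on $\pi(W)$ and $\tilde g$ is injective on $\tilde\pi(W)$. There is a unique bijection $\theta:\pi(W)\to\tilde\pi(W)$ with*
$$\tilde\pi=\theta\pi\ \text{ on }W,\qquad \tilde g=\theta g\theta^{-1}\ \text{ on }\tilde\pi(W),$$
*and it is a $C^k_b$ diffeomorphism near $0$. Formula (4) below gives such a $W$, controlled by the $C^2$ norms of $f-A$, $K_\pi^{-1}gK_\pi-A_0$ and $K_{\tilde\pi}^{-1}\tilde gK_{\tilde\pi}-A_0$.*
3. *If $g$ and $\tilde g$ are linear, then $\theta$ is a polynomial of degree at most $\ell$. If (I$_2$) also holds, then $\theta=K_{\tilde\pi}K_\pi^{-1}$.*

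**Theorem B (semiflows).** *Let $\varphi$ be a local semiflow on $X$ with a Lyapunov stable fixed point at $0$. Suppose that all $\varphi_t$ are $C^r_b$ on one neighbourhood of $0$, that $D\varphi_t(0)X_1\subset X_1$ for all $t\ge0$, and that $f=\varphi_\tau$ satisfies (H1)–(H3) for some $\tau>0$.*

1. *There are open neighbourhoods $V\subset U$ of $0$, a map $\pi\in C^r_b(U;X_0)$ satisfying (1), and a semiflow $\vartheta$ on the open set $N=\pi(V)$, such that*
$$\varphi_t(V)\subset U,\qquad \pi\varphi_t=\vartheta_t\pi\ \text{ on }V\qquad(t\ge0).\tag{2}$$
*Each $\vartheta_t$ is a $C^r_b$ diffeomorphism of $N$ onto an open subset of $N$.*
2. *Suppose also that*

   **(T)** *$t\mapsto D^i(\varphi_t|_{X_0})(0)$ is norm continuous on $[0,\infty)$ for $1\le i\le\ell$.*

   *Then $\vartheta$ extends to a jointly analytic local flow on an open subset of $\mathbb R\times X_0$.*
3. *Under (I$_2$), $\vartheta$ can be taken to be a group of linear automorphisms of $X_0$. Under (T) this group is analytic in $t$.*
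4. *Let $(\pi,\vartheta)$ and $(\tilde\pi,\tilde\vartheta)$ satisfy (1) and (2) and be $C^k_b$ in space, with $k$ as in Theorem A. There is a unique germ of a $C^k_b$ diffeomorphism $\theta$ with $\tilde\pi=\theta\pi$. On a fixed neighbourhood of $0$ it satisfies $\tilde\vartheta_t=\theta\vartheta_t\theta^{-1}$ for all $t\ge0$. For flows the identity also holds near $0$ for each $t<0$. If (I$_2$) holds and $\vartheta,\tilde\vartheta$ are linear, then $\theta$ is linear.*

### Relation to Buza's statements

These are Theorems 2.1 and 2.6 of Buza [1], with stronger conclusions. Our (H1)–(H3) are his (H.1)–(H.4), and (I$_m$) is his (H.5). His (A.1) and (A.2) imply the hypotheses of Theorem B, including (T). He proves joint $C^k$ or $C^r$ smoothness of $\vartheta$ under either of two further assumptions. Part B(2) gives analyticity with neither.

Two conditions that we have written out are missing from the displayed statements in [1]. Neither can be dropped.

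* The tangency $\ker D\pi(0)=X_1$ appears in the abstract and introduction of [1]. Without it uniqueness fails: take $f=\frac12\mathrm{id}$ on $\mathbb R\oplus\mathbb R$, $\ell=1$, $\pi=x$ and $\tilde\pi=x+y$.
* We assert linearity of $\theta$ under (I$_2$), the hypothesis under which [1] constructs a linear $g$. Without it, take $X=X_0=\mathbb R^2$, $f=g=\tilde g=\operatorname{diag}(\frac12,\frac14)$, $\ell=2$, $\pi=\mathrm{id}$ and $\tilde\pi=(x,y+x^2)$. Then $\theta=\tilde\pi$ is not linear.

Both examples also apply to the corresponding diagonal linear flows.

## 2. Earlier work and what is new

The scheme of solving to finite order and then correcting the remainder goes back to Sternberg [8]. Szalai [9] proved the foliation theorem in finite dimensions for semisimple $A$. Kvalheim and Revzen [6] treated linear $g$ in finite dimensions. To my knowledge, [1] has the only proof in the present generality. Like [9], it follows the parameterization method of Cabré, Fontich and de la Llave [2].

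The present proof simplifies each of the three analytic stages of [1].

* **Existence.** In [1] one rescales, inverts a cohomological operator on a space of flat functions using Faà di Bruno's formula, differentiates a nonlinear composition operator, and treats $r=\infty$ separately. Here $\pi(x)$ is the initial point of the $g$-orbit that shadows $p(f^nx)$, where $p$ is the finite-order solution. The shadowing equation is polynomial and involves neither $f$ nor $r$.
* **Uniqueness.** In [1] one solves a second nonlinear fixed-point problem, loses a derivative and then recovers it. Here we compare two orbits to see that $\tilde\pi$ is constant on the fibres of $\pi$.
* **Semiflows.** In [1] one needs $C^{\ell+1}$ bounds uniform on time intervals, and theorems on separate and joint regularity. Our uniqueness domain does not depend on derivative bounds for $\tilde\pi$, so no uniformity is needed. Regularity in time follows from the same shadowing equation.

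Several ingredients are borrowed. Using the implicit function theorem on a space of orbits is Irwin's idea [5]; see also Chaperon [3]. Lemma 2 is the standard algebraic step of [1, 2]. The estimate in Lemma 3 is classical, though we prove it without Faà di Bruno's formula. Passing from a time-$\tau$ map to a semiflow by uniqueness is also standard [1, 2, 6]. No result of these papers is assumed.

## 3. Preliminaries

We use Taylor's theorem, the smooth and analytic inverse and implicit function theorems, and the analyticity of the flow of an analytic vector field. We also use two textbook facts.

* Commuting elements of a unital complex Banach algebra satisfy $\sigma(ab)\subset\sigma(a)\sigma(b)$ and $\sigma(a+b)\subset\sigma(a)+\sigma(b)$ [7, Theorem 11.23].
* A norm-continuous semigroup of bounded operators has the form $e^{tG}$ with $G$ bounded [4, Theorem I.3.7].

Compositions and local inverses of $C^k_b$ maps are $C^k_b$, also for $k=\infty$. For inverses, differentiate $D(h^{-1})=(Dh\circ h^{-1})^{-1}$. An analytic map is $C^\infty_b$ on a small ball, and a complex differentiable map is holomorphic. So the case $r=\omega$ is the case $r=\infty$ with complex derivatives, and needs no separate argument. Polynomials are always continuous, and balls are open and centred at $0$.

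By (H1) and (H2) we can fix numbers with
$$\rho(A)<a<1,\qquad a^{\ell+1}<\lambda<\mu<1,\qquad \mu\,\rho(A_0^{-1})<1.$$
If $c>\rho(T)$, the equivalent norm $\sup_{n\ge0}c^{-n}|T^nx|$ gives $\|T\|\le c$. We renorm $X$ so that $\|A\|<a$. We write $Y$ for the target copy of $X_0$, renormed separately so that $\|A_0^{-1}\|<1/\mu$. Since $A_0^n=PA^n|_{X_0}$, we have $\rho(A_0)<a$.

Fix a ball $B$ on which $f$ has bounded derivatives of all finite orders $\le r$ and $\|Df\|\le a$. Then $|f^nx|\le a^n|x|$ on $B$.

**Lemma 1 (comparing orbits).** *Let $g$ be $C^1$ near $0\in Y$, with $g(0)=0$ and $Dg(0)=A_0$. Let $(y_n)$ and $(y_n')$ be $g$-orbits that tend to $0$ and lie in a set on which $g$ is injective. If $y_n-y_n'=O(\lambda^n)$, then $y_0=y_0'$.*

*Proof.* Near $0$ we have $|g(y)-g(y')|\ge\mu|y-y'|$. So for large $m$,
$$|y_m-y'_m|\le\mu^{-n}|y_{m+n}-y'_{m+n}|\to0\qquad(n\to\infty).$$
Thus $y_m=y_m'$, and injectivity gives $y_0=y'_0$. ∎

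Let $\mathcal P_n$ be the space of homogeneous polynomials $X\to Y$ of degree $n$. Put
$$\mathcal Q_n=\{h\in\mathcal P_n:h=hP\},\qquad Lh=hA-A_0h.$$

**Lemma 2 (nonresonance).** *For $2\le n\le\ell$, the operator $L$ induces a bijection of $\mathcal P_n/\mathcal Q_n$. If $\sigma(A_0)^n\cap\sigma(A_0)=\emptyset$, then $L$ is also a bijection of $\mathcal P_n$.*

*Proof.* We may complexify. Let $M$ be the space of bounded $n$-linear maps $X^n\to Y$, and put $LH=H(A\,\cdot,\dots,A\,\cdot)-A_0H$. Decompose $H\in M$ into its restrictions $H_\alpha$ to $X_{\alpha_1}\times\dots\times X_{\alpha_n}$, where $\alpha\in\{0,1\}^n$. Since $AX_1\subset X_1$,
$$(LH)_\alpha=L_\alpha H_\alpha+(\text{terms in the }H_\beta\text{ with }|\beta|>|\alpha|),\qquad L_\alpha=\Gamma_1\cdots\Gamma_n-\Gamma_0 .$$
Here $\Gamma_i$ applies $A_{\alpha_i}$ to the $i$th argument, and $\Gamma_0$ applies $A_0$ to the value. These operators commute. An inverse of $A_{\alpha_i}-\zeta$ gives an inverse of $\Gamma_i-\zeta$, so $\sigma(\Gamma_i)\subset\sigma(A_{\alpha_i})$. Likewise $\sigma(\Gamma_0)\subset\sigma(A_0)$. Hence
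$$\sigma(L_\alpha)\subset\sigma(A_0)^{n-|\alpha|}\sigma(A_1)^{|\alpha|}-\sigma(A_0).$$

By (H3), $L_\alpha$ is invertible for $\alpha\ne0$. The triangular operator $L$ therefore preserves $M'=\{H:H_\alpha=0\text{ for }\alpha\neq0\}$ and is bijective on $M/M'$. Under the extra hypothesis $L_0$ is invertible too, so $L$ is bijective on $M$. Symmetrization is a projection that commutes with $L$ and preserves $M'$. So both conclusions pass to the symmetric parts of $M$ and $M'$, which are $\mathcal P_n$ and $\mathcal Q_n$. ∎

## 4. Existence

For a map $h$ from $B$ to a Banach space, put $\|h\|_k=\sum_{i=0}^k\frac1{i!}\sup_B\|D^ih\|$. By the Leibniz rule, this norm is submultiplicative for pointwise products of operator-valued maps.

**Lemma 3 (decay).** *Let $0\le j,k\le r$ be integers. If $h$ is $C^{\max(j,k)}_b$ on $B$ and $h(x)=O(|x|^j)$, then $\|h\circ f^n\|_k=O(a^{jn})$.*

*Proof.* We use induction on $k$, for all $j$ and $h$ at once. The case $k=0$ follows from $|f^nx|\le a^n|x|$. Assume the claim for some $k<r$. Applying it to $Df-A=O(|x|)$ and using the chain rule gives
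$$\|Df^n\|_k\le\prod_{i<n}\|Df\circ f^i\|_k\le\prod_{i<n}(a+Ca^i)=O(a^n).$$
Now let $h$ satisfy the hypotheses for $j$ and $k+1$. By Taylor's theorem $Dh=O(|x|^{\max(j-1,0)})$, so $\|Dh\circ f^n\|_k=O(a^{(j-1)n})$. Therefore
$$\|h\circ f^n\|_{k+1}\le\|h\circ f^n\|_0+\|Dh\circ f^n\|_k\,\|Df^n\|_k=O(a^{jn}).\qquad∎$$

Let $S$ be the Banach space of bounded sequences $(w_n)_{n\ge0}$ in $Y$, with the supremum norm.

**Lemma 4 (shadowing).** *Let $g:Y\to Y$ be a polynomial with $g(0)=0$ and $Dg(0)=A_0$. There are $\varepsilon>0$ and an analytic $C^\infty_b$ map $\Phi$ from a ball of $S\times S$ to $S$, with $|\Phi(u,z)|\le C|z|$ and the following property. If $(u,z)$ lies in that ball and*
$$u_{n+1}-g(u_n)=\lambda^nz_n\qquad(n\ge0),\tag{3}$$
*then $w=\Phi(u,z)$ is the unique $w\in S$ with $|w|<\varepsilon$ for which $(u_n+\lambda^nw_n)$ is a $g$-orbit.*

*Proof.* Define $F:S\times S\to S$ by
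$$F(u,w)_n=\frac{g(u_n+\lambda^nw_n)-g(u_n)}{\lambda^n}-\lambda w_{n+1}
=\sum_{j=1}^{\deg g}\frac{\lambda^{n(j-1)}}{j!}D^jg(u_n)w_n^{\,j}-\lambda w_{n+1}.$$
Given (3), the sequence $(u_n+\lambda^nw_n)$ is a $g$-orbit exactly when $F(u,w)=z$. Since $\lambda<1$, the map $F$ is a continuous polynomial. Moreover $F(u,0)=0$ and
$$D_wF(0,0)=A_0-\lambda\cdot\mathrm{shift}.$$
This operator is invertible because $\lambda\|A_0^{-1}\|<1$. The implicit function theorem gives the locally unique analytic solution $w=\Phi(u,z)$ of $F(u,w)=z$. The bound follows from $\Phi(u,0)=0$. ∎

**Proof of A(1).** We first find polynomials $p=P+\cdots$ and $g=A_0+\cdots$ of degree at most $\ell$ such that
$$e:=pf-gp=O(|x|^{\ell+1}).$$
For $p=P$ and $g=A_0$ we have $e=O(|x|^2)$. Suppose $e=E+O(|x|^{n+1})$ with $E\in\mathcal P_n$ and $2\le n\le\ell$. Adding homogeneous terms $h$ to $p$ and $q$ to $g$, both of degree $n$, replaces $E$ by $E+Lh-qP$. By Lemma 2 we can make this zero. If (I$_m$) holds and $n\ge m$, we can do so with $q=0$. Induction gives $p$ and $g$.

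For $x\in B$ define sequences $u(x)$ and $z(x)$, which satisfy (3), by
$$u_n(x)=p(f^nx),\qquad z_n(x)=\lambda^{-n}e(f^nx).$$
By Lemma 3, for every finite $k\le r$,
$$\|u_n\|_k=O(a^n),\qquad \|z_n\|_k=O\big((a^{\ell+1}/\lambda)^n\big).$$
Thus $u$ and $z$ are absolutely convergent sums of their components in $C^k_b(B;S)$, and so belong to $C^r_b(B;S)$. Also $|u(x)|\le C|x|$ and $|z(x)|\le C|x|^{\ell+1}$. On a small ball $U\subset B$ we may therefore define
$$\pi(x)=p(x)+\Phi\big(u(x),z(x)\big)_0 .$$
This map is $C^r_b$ and $\pi=p+O(|x|^{\ell+1})$. In particular $\pi(0)=0$ and $D\pi(0)=P$.

Put $w=\Phi(u(x),z(x))$. The $g$-orbit of $\pi(x)$ is $u_n(x)+\lambda^nw_n$. Hence the $g$-orbit of $g(\pi(x))$ is $u_n(fx)+\lambda^n(\lambda w_{n+1})$. Since $\lambda|w|<\varepsilon$, the uniqueness in Lemma 4 gives $g(\pi(x))=\pi(fx)$. ∎

If $f$ is real analytic, then so is $\pi$: the same sums converge uniformly on a ball in the complexification of $X$.

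## 5. Uniqueness

When $\pi(0)=0$ and $D\pi(0)=P$, we write $s$ for the local inverse of $\pi|_{X_0}$ at $0$. Thus $\pi s=\mathrm{id}$.

**Lemma 5 (fibres).** *Suppose $\pi f=g\pi$ and $\tilde\pi f=\tilde g\tilde\pi$ on a basin $W$, where $\pi,\tilde\pi,g,\tilde g$ vanish at $0$ and are $C^{\ell+1}$ near $0$. Suppose that*
$$D\pi(0)=P,\qquad D\tilde\pi(0)X_1=0,\qquad D\tilde g(0)=A_0,$$
*and that $\tilde g$ is injective on $\tilde\pi(W)$. If $x,x'\in W$ and $\pi(x)=\pi(x')$, then $\tilde\pi(x)=\tilde\pi(x')$.*

*Proof.* Near $0$ put $R=s\pi$ and $d=\tilde\pi-\tilde\pi R$. Then $R=P+O(|x|^2)$, $\pi R=\pi$, and $R$ is the identity on $X_0$. So $d=O(|x|^2)$, and $d$ vanishes on $X_0$.

We claim that $d=O(|x|^{\ell+1})$. Suppose $d=h+O(|x|^{n+1})$ with $h\in\mathcal P_n$ and $2\le n\le\ell$. The two invariance equations give
$$d\circ f-(\tilde g\tilde\pi-\tilde g\tilde\pi R)=(\tilde g\tilde\pi s-\tilde\pi sg)\circ\pi .$$
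The left side is $hA-A_0h+O(|x|^{n+1})=Lh+O(|x|^{n+1})$. The right side is unchanged by precomposition with $R$. Hence $Lh=(Lh)P$, that is, $Lh\in\mathcal Q_n$. By Lemma 2, $h=hP$. But $h$ vanishes on $X_0$, so $h=0$. The claim follows by induction.

Now let $\pi(x)=\pi(x')$. Then $\pi f^nx=\pi f^nx'$ for all $n$, so $Rf^nx=Rf^nx'$ for large $n$. Both $f$-orbits enter $B$, and therefore
$$\tilde\pi f^nx-\tilde\pi f^nx'=d(f^nx)-d(f^nx')=O(a^{(\ell+1)n}).$$
Lemma 1, applied to the $\tilde g$-orbits $(\tilde\pi f^nx)$ and $(\tilde\pi f^nx')$, gives $\tilde\pi(x)=\tilde\pi(x')$. ∎

**Proof of A(2).** Replace $(\pi,g)$ by $(K_\pi^{-1}\pi,K_\pi^{-1}gK_\pi)$, and do the same for $(\tilde\pi,\tilde g)$. Then $D\pi(0)=D\tilde\pi(0)=P$. Differentiating the invariance equations gives $Dg(0)=D\tilde g(0)=A_0$.

By Lemma 5, used in both directions, $\pi$ and $\tilde\pi$ have the same fibres in $W$. So there is a unique bijection $\theta:\pi(W)\to\tilde\pi(W)$ with $\tilde\pi=\theta\pi$. It conjugates $g$ to $\tilde g$, since $\tilde g\theta\pi=\tilde\pi f=\theta g\pi$. Near $0$ we have $\theta=\tilde\pi s$, which is a $C^k_b$ diffeomorphism. More generally, $\theta=\tilde\pi(\pi|_{U_0})^{-1}$ on $\pi(U_0\cap W)$ for every $U_0\subset X_0$ on which $\pi$ is invertible.

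To obtain an explicit $W$, choose a norm on $X_0$ with $\|A_0\|<1$. In this norm choose a ball $B'$ that $g$ and $\tilde g$ map injectively into itself. If $U$ and $\tilde U$ are the domains of $\pi$ and $\tilde\pi$, take
$$W=U\cap\tilde U\cap B\cap\pi^{-1}(B')\cap\tilde\pi^{-1}(B').\tag{4}$$
By the mean value theorem, the radii of $B$ and $B'$ can be chosen in terms of $A$, the domains of the maps, and the $C^2$ norms of $f-A$, $g-A_0$ and $\tilde g-A_0$. In the complex case supremum norms suffice, by Cauchy's estimates. This gives the quantitative clause of [1, Theorem 2.1(ii)], whose neighbourhood is likewise defined through preimages under $\pi$. ∎

After the same normalization, A(3) is a case of the next lemma, because then $g=\tilde g=A_0$ and $D\theta(0)=\mathrm{id}$.

**Lemma 6.** *Let $\theta$ map a forward $A_0$-invariant neighbourhood of $0\in Y$ into $Y$. Suppose $\theta$ is $C^{\ell+1}$ near $0$, $\theta(0)=0$ and $\theta A_0=A_0\theta$. Then $\theta$ is a polynomial of degree at most $\ell$. Under (I$_2$) it is linear.*

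*Proof.* Let $q=q_1+\dots+q_\ell$ be the Taylor polynomial of $\theta$. Each homogeneous term $q_j$ commutes with $A_0$. Hence
$$(\theta-q)(y)=A_0^{-n}(\theta-q)(A_0^ny)=O(\mu^{-n}a^{(\ell+1)n})\to0 .$$
Also $L(q_jP)=0$. Under (I$_2$), Lemma 2 gives $q_j=0$ for $j\ge2$. ∎

## 6. Semiflows

**Proof of B(1).** Let $(\pi,g)$ be the factor of $f=\varphi_\tau$ given by A(1). Fix a ball $N_0\subset Y$ on which $g$ is an analytic $C^\infty_b$ diffeomorphism onto its image. Negative powers of $g$ refer to this branch. Shrink the ball $U$ so that $\pi(U)\subset N_0$ and every $\varphi_t$ is $C^r_b$ on $U$. By Lyapunov stability,
$$\Omega=\{x\in U:\varphi_t(x)\in U\text{ for all }t\ge0\}$$
is a neighbourhood of $0$. It is forward invariant under $\varphi$, and it is a basin.

Fix $t\ge0$. The map $\tilde\pi=\pi\varphi_t$ satisfies $\tilde\pi f=g\tilde\pi$ on $\Omega$, and $D\tilde\pi(0)X_1=0$. By Lemma 5 with $W=\Omega$ and $\tilde g=g$, there is a unique map $\vartheta_t:\pi(\Omega)\to\pi(\Omega)$ such that
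$$\pi\varphi_t=\vartheta_t\pi\quad\text{on }\Omega .$$
This identity gives $\vartheta_0=\mathrm{id}$, $\vartheta_{t+t'}=\vartheta_{t'}\vartheta_t$ and $\vartheta_\tau=g$.

It remains to choose open domains. Let $N_1\subset Y$ be a ball on which $s$ is $C^r_b$ and takes values in $\operatorname{int}\Omega$. On $N_1$ the map $\vartheta_t=\pi\varphi_ts$ is $C^r_b$. By stability there is a ball $N_2$ such that the forward invariant set $N=\bigcup_{t\ge0}\vartheta_t(N_2)$ lies in $N_1$.

Given $t$, choose $t'\ge0$ with $t+t'=n\tau$ for an integer $n$. For $y\in N$,
$$D\vartheta_{t'}(\vartheta_ty)\,D\vartheta_t(y)=Dg^n(y),$$
and the right side is invertible. So $D\vartheta_t(y)$ is injective for all $t\ge0$ and $y\in N$. The factor $D\vartheta_{t'}(\vartheta_ty)$ is therefore injective as well as surjective, and both factors are invertible. It follows that $N$ is open and that $\vartheta_t$ is a diffeomorphism of $N$ onto an open set, with $C^r_b$ inverse $g^{-n}\vartheta_{t'}$.

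Take $V=\operatorname{int}\Omega\cap\pi^{-1}(N)$. Then $\pi(V)=N$, since $s(N)\subset V$. ∎

**Proof of B(2).** We show that the Taylor polynomial of $\vartheta_t$ is analytic in $t$, and then recover $\vartheta_t$ from it by Lemma 4.

Let $\mathcal J$ be the Banach space of polynomials $Y\to Y$ of degree at most $\ell$ that vanish at $0$. For $q\in\mathcal J$, let $J_tq$ be the Taylor polynomial of degree $\ell$ of $q\vartheta_t$. The operators $J_t$ form a semigroup on $\mathcal J$. It is norm continuous by (T) and the chain rule, because $\vartheta_t=\pi\varphi_ts$ and $s$ takes values in $X_0$. Hence $J_t=e^{tG}$ with $G$ bounded.

After complexifying $Y$ if necessary, the Taylor polynomial $p_t=e^{tG}\mathrm{id}$ of $\vartheta_t$ is thus an entire function of $t$. Since $\vartheta_t$ commutes with $g$, the polynomial $e_t=p_tg-gp_t$ has no terms of degree $\le\ell$ for $t\ge0$. By analytic continuation this holds for all complex $t$. Put
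$$u_n(t,y)=p_t(g^ny),\qquad z_n(t,y)=\lambda^{-n}e_t(g^ny).$$
These sequences satisfy (3).

Fix $b>0$. Since $\rho(A_0)<a$, we have $|g^ny|\le Ca^n|y|$ for small complex $y$. So for such $y$ and complex $|t|<b$,
$$|u_n|\le C_b\,a^n|y|,\qquad |z_n|\le C_b\,(a^{\ell+1}/\lambda)^n|y| .$$
Thus $u$ and $z$ are uniformly convergent sums of holomorphic sequence-valued maps, and are holomorphic. Consequently
$$\Theta(t,y)=p_t(y)+\Phi\big(u(t,y),z(t,y)\big)_0$$
is analytic for $t\in(-b,b)$ and $y$ in a small ball $N'\subset N$, which depends on $b$.

Take $N'$ so small that the $g$-orbits $u_n+\lambda^n\Phi(u,z)_n$ lie in $N_0$. Fix $t\in[0,b)$ and $y\in N'$. The sequence $\vartheta_t(g^ny)$ is also a $g$-orbit in $N_0$, and by Taylor's theorem it equals $u_n+O(\lambda^n)$. Lemma 1 gives $\vartheta_t(y)=\Theta(t,y)$.

Every $g$-orbit in $N$ tends to $0$, because $g^n\pi=\pi f^n$. So near any point of $N$ we have
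$$\vartheta_t(y)=g^{-n}\Theta(t,g^ny)\qquad(0\le t<b)$$
for some $n$. Since $b$ is arbitrary, $\vartheta$ is jointly analytic on $[0,\infty)\times N$. The vector field $v=\partial_t\vartheta_t|_{t=0}$ is analytic on $N$, and the semiflow law gives $\partial_t\vartheta_t=v\circ\vartheta_t$. The maximal local flow of $v$ is the required extension. ∎

**Proof of B(3).** Under (I$_2$), take $g=A_0$. Each $\vartheta_t$ commutes with $A_0$, so Lemma 6 gives
$$\vartheta_t=D\vartheta_t(0)=PD\varphi_t(0)|_{X_0}.$$
These operators are invertible by B(1), so they extend to a group. Under (T) the semigroup is norm continuous, and the group is the exponential of a bounded operator. ∎

**Proof of B(4).** Restricted to small balls, $(\pi,\vartheta_\tau)$ and $(\tilde\pi,\tilde\vartheta_\tau)$ are factors of $f$. Part A(2) gives a unique germ $\theta$ with $\tilde\pi=\theta\pi$ on a small ball $W$. By stability there is a ball $V'$ with $\varphi_t(V')\subset W$ for all $t\ge0$. On $V'$,
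$$\tilde\vartheta_t\theta\pi=\tilde\pi\varphi_t=\theta\pi\varphi_t=\theta\vartheta_t\pi .$$
Thus $\tilde\vartheta_t\theta=\theta\vartheta_t$ on the neighbourhood $\pi(V')$ of $0$ for all $t\ge0$. For flows, taking inverses gives $\tilde\vartheta_{-t}\theta=\theta\vartheta_{-t}$ on $\vartheta_t(\pi(V'))$. The assertion about linearity follows from A(3). ∎
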